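\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb, fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\vec{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Optimal Sz\'asz inequalities in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Sz\'asz inequality controls a stable polynomial on all of $\C^n$ by
its terms of lowest order. Knese proved a sharp inequality of this
kind in two variables, and a weaker one in more variables. We prove
the sharp inequality in every dimension and for every order of
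vanishing at the origin. We then determine, for each possible second
order Taylor polynomial with constant term $1$, the best quadratic
term that a Sz\'asz inequality can have. It is the familiar one when
the gradient is real, and it is smaller otherwise.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\C_+$ be the open upper half plane. A polynomial
$p\in\C[z_1,\dots,z_n]$ is called \emph{stable} when it does not
vanish on $\C_+^n$. We abbreviate $p_j=\partial p/\partial z_j$ and
$p_{jk}=\partial^2p/\partial z_j\partial z_k$, and we write
$z\cdot w=\sum_j z_jw_j$ and $\one=(1,\dots,1)$. The Euclidean and
maximum norms are $|z|$ and $\|z\|_\infty$.

Sz\'asz \cite{Sz} found that a stable polynomial
$p(z)=1+c_1z+c_2z^2+\cdots$ in one variable obeys a bound involving
only $c_1$ and $c_2$. A refined form of his inequality is
\begin{equation}\label{dB}
|p(z)|\le\exp\Big(\Re(c_1z)+\tfrac12(|c_1|^2-2\Re c_2)|z|^2\Big).
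\end{equation}
This is Theorem 1.3 of Knese \cite{K} and, as noted in \cite{PSW}, it
goes back to de Branges \cite[Lemma 5]{dB}. Knese showed that
\eqref{dB} is sharp on the imaginary axis for real $c_1,c_2$, and left
open its sharpness in general.

The first inequalities in several variables are due to Borcea and
Br\"and\'en \cite{BB}, who needed them to classify the linear
operators preserving stability. The best bounds we know of are the
following two. (Versions for matrix polynomials and matrix arguments
are in \cite{PSW}.)

\begin{theorem}[Knese, Theorem 1.4 of \cite{K}]\label{Ktwo}
Let $n=2$. Every stable $p$ with $p(0)=1$ satisfies
\begin{equation}\label{Kineq}
|p(z)|\le\exp\Big(\Re(\nabla p(0)\cdot z)+\frac12\|z\|_\infty^2
\Big(\Big|\sum_{j=1}^np_j(0)\Big|^2-\Re\sum_{j,k=1}^np_{jk}(0)\Big)\Big).
\end{equation}
\end{theorem}

\begin{theorem}[Knese, Theorem 1.5 of \cite{K}]\label{Kmany}
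Let $n$ be arbitrary. Every stable $p$ with $p(0)=1$ satisfies
\[
|p(z)|\le\exp\Big(\sqrt2\,|\nabla p(0)||z|
+\big(|\nabla p(0)|^2+\|\Re Hp(0)\|\big)|z|^2\Big),
\]
with $Hp=(p_{jk})$ and $\|\cdot\|$ the operator norm.
\end{theorem}

Knese proved \eqref{Kineq} for polynomials with a determinantal
representation. All stable polynomials in two variables have one, but
this fails in general; see \cite{Br}. Our first result removes the
restriction.

\begin{theorem}\label{main}
Let $p\in\C[z_1,\dots,z_n]$ be stable with $p(0)=1$. The numbers
\[
M_{jk}=\Re\big(p_j(0)\overline{p_k(0)}-p_{jk}(0)\big)
\]
are non-negative, and for all $z\in\C^n$
\begin{equation}\label{mainineq}
|p(z)|\le\exp\Big(\Re(\nabla p(0)\cdot z)
+\frac12\sum_{j,k=1}^nM_{jk}|z_j||z_k|\Big).
\end{equation}
In particular \eqref{Kineq} holds for every $n$, and
\begin{equation}\label{euclid}
|p(z)|\le\exp\Big(|\nabla p(0)||z|
+\tfrac12\big(|\nabla p(0)|^2+\|\Re Hp(0)\|\big)|z|^2\Big).
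\end{equation}
\end{theorem}

No constant in \eqref{euclid} can be lowered. One can ask for more,
namely the best quadratic term for each individual choice of
$\nabla p(0)$ and $Hp(0)$. Our second result provides it. Put
\[
a_j=p_j(0),\qquad b_j=-\Im a_j,\qquad q_{jk}=a_ja_k-p_{jk}(0),
\]
\begin{equation}\label{gammadef}
t_{jk}=-\frac{\Im q_{jk}}{2b_jb_k},\qquad
\gamma_{jk}=\Re q_{jk}+(1-t_{jk}^2)b_jb_k=M_{jk}-(1+t_{jk}^2)b_jb_k,
\end{equation}
with the convention that $t_{jk}=0$ if $b_jb_k=0$. We shall see that
$b_j\ge0$ and $\gamma_{jk}\ge0$.

\begin{theorem}\label{optimal}
Let $p\in\C[z_1,\dots,z_n]$ be stable with $p(0)=1$. For all $z\in\C^n$
\begin{equation}\label{optineq}
|p(z)|\le\exp\Big(\frac12\sum_{j,k=1}^n\gamma_{jk}|z_j||z_k|
+L\|z\|_\infty\Big),
\end{equation}
where
\[
L=\sum_j|a_j|+250\,n\Big(\Big(\sum_{j,k}\gamma_{jk}\Big)^{1/2}
+\tau\sum_jb_j\Big),\qquad \tau=1+\max_{j,k}|t_{jk}|.
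\]
The quadratic term is optimal for every $p$: there are stable
polynomials $g_K$, agreeing with $p$ through second order at $0$, such
that for all $\rho\in[0,\infty)^n$
\begin{equation}\label{lower}
\lim_{K\to\infty}|g_K(i\rho)|\ge
\exp\Big(\frac12\sum_{j,k=1}^n\gamma_{jk}\rho_j\rho_k\Big).
\end{equation}
\end{theorem}

So if we fix the terms of order at most two, the supremum of
$\log|p(z)|$ over all stable $p$ and over the polydisk
$\{|z_j|\le\rho_j\}$ equals
\[
\frac12\sum_{j,k}\gamma_{jk}\rho_j\rho_k+O(\|\rho\|_\infty).
\]
When $\nabla p(0)$ is real we have $\gamma_{jk}=M_{jk}$, and
\eqref{lower} says that \eqref{mainineq} is exactly sharp at the
points $i\rho$. When $\nabla p(0)$ is not real, \eqref{optineq} has a
smaller quadratic term than \eqref{dB} and \eqref{Kineq}, so it is an
improvement for large $z$ even in one and two variables. We have not
tried to optimize $L$.

Theorem \ref{main} is a special case of an inequality that also covers
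$p(0)=0$.

\begin{theorem}\label{vanish}
Let $p\in\C[z_1,\dots,z_n]$ be stable, with homogeneous expansion
$p=P_r+P_{r+1}+\cdots$, where $r\ge0$ and $P_r\ne0$. For
$\rho\in(0,\infty)^n$ we have $P_r(\rho)\neq0$. Set
\[
c(\rho)=\nabla\Big(\frac{P_{r+1}}{P_r}\Big)(\rho),\qquad
Q(\rho)=\frac12\left|\frac{P_{r+1}(\rho)}{P_r(\rho)}\right|^2
-\Re\frac{P_{r+2}(\rho)}{P_r(\rho)}.
\]
If $|z_j|\le\rho_j$ for all $j$, then
\begin{equation}\label{vanishineq}
|p(z)|\le|P_r(\rho)|\exp\big(\Re(c(\rho)\cdot z)+Q(\rho)\big).
\end{equation}
\end{theorem}

The choice $\rho=\|z\|_\infty\one$ gives
\begin{equation}\label{vanishsup}
|p(z)|\le\|z\|_\infty^r\,|P_r(\one)|
\exp\big(\Re(c(\one)\cdot z)+Q(\one)\|z\|_\infty^2\big).
\end{equation}
Theorem 1.8 of \cite{K} has the same shape, with exponent
$C_0+C_1\|z\|_\infty+2Q(\one)\|z\|_\infty^2$, where $C_0\ge0$ and
$C_1\ge\sqrt2\sum_j|c_j(\one)|$. Since $t^r\le e^{r(t^2-1)/2}$ for
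$t\geq 0$, \eqref{vanishsup} also extends the two variable Theorem 1.7
of \cite{K} to all $n$, subject to one correction. In the arXiv version
of that theorem the linear coefficient is
$c(\one)+\nabla P_r(\one)/P_r(\one)$. It should be $c(\one)$; the
printed bound fails for $p=z_1$ at $z=(-1,0)$.

Our main tool, as in \cite{K}, is a determinantal formula on a two
dimensional slice. This is a well known device in the theory of
hyperbolic polynomials; see for instance \cite{Gu}. The slices in
\cite{K} pass through the origin, and $z$ must be moved to reach one of
them, which costs a factor $\sqrt2$. We first reflect $p$ in the unit
torus. The known coefficients then sit at infinity, where they remain
accessible after a real translation, and the slice can pass through $z$
itself. Sections \ref{sec:planes} and \ref{sec:main} carry this out.
For Theorem \ref{optimal} we use representations whose imaginary part
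has rank at most one (Section \ref{sec:models}). We prove
\eqref{lower} in Section \ref{sec:sharp}, and we prove \eqref{optineq}
in Section \ref{sec:optimal} by comparing representations on different
slices.

For a square matrix $X$ we write $\Re X=(X+X^*)/2$ and
$\Im X=(X-X^*)/2i$. The Hilbert--Schmidt norm is
$\|X\|_2=(\tr X^*X)^{1/2}$. The unit disk and circle are $\D$ and
$\T$, and $\bar p(z)=\overline{p(\bar z)}$.

\section{Determinantal representations on planes}\label{sec:planes}

We rely on the following result, which Knese derives from a theorem of
Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman \cite{GKVW}.

\begin{theorem}[Theorem 3.2 of \cite{K}]\label{detrep}
A stable polynomial in two variables of total degree $m$ can be written
as $c\det(A+w_1B_1+w_2B_2)$, where $c\in\C$ and the $m\times m$
matrices satisfy $\Im A\ge0$, $B_1,B_2\ge0$ and $B_1+B_2=I$.
\end{theorem}

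\begin{lemma}\label{plane}
Let $g\in\C[z_1,\dots,z_n]$ be stable of total degree $m\ge1$, and
suppose its homogeneous part of degree $m$ equals $1$ at $\one$. Given
$x\in\R^n$ and $y\in[-1,1]^n$, there are $m\times m$ matrices $A,N$
with $\Im A\ge0$, $N=N^*$, $\|N\|\le1$ and
\[
g(x+s\one+uy)=\det(sI+A+uN)\qquad(s,u\in\C).
\]
If $g$ has real coefficients, then $A=A^*$.
\end{lemma}

\begin{proof}
Consider $g\big(x+w_1(\one+y)/2+w_2(\one-y)/2\big)$. Each argument of
$g$ is a real number plus a convex combination of $w_1$ and $w_2$, so
this polynomial is stable. On the diagonal $w_1=w_2$ it is monic of
degree $m$. Hence Theorem \ref{detrep} applies, with size $m$ and
$c=1$. Substitute $w_1=s+u$, $w_2=s-u$ and let $N=B_1-B_2$. If $g$ is
real then $\tr A$ is real, and $\Im A\ge0$ forces $\Im A=0$.
\end{proof}

\section{Multivariable Sz\'asz inequalities}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{vanish}]
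By Hurwitz's theorem $P_r(z)=\lim_{t\searrow0}t^{-r}p(tz)$ is stable,
so $P_r(\rho)=i^{-r}P_r(i\rho)\ne0$. After replacing $p$ by
$p(\rho_1z_1,\dots,\rho_nz_n)/P_r(\rho)$ we may assume that
$\rho=\one$ and $P_r(\one)=1$. Write
\[
\xi=P_{r+1}(\one),\qquad\eta=P_{r+2}(\one),\qquad c=c(\one),\qquad
Q=Q(\one)=\tfrac12|\xi|^2-\Re\eta .
\]
By the maximum principle for $p(z)e^{-c\cdot z}$, it suffices to treat
a point $z=x+iy\in\T^n$.

Choose integers $d_j\ge\deg_{z_j}p$ with $m:=\sum_jd_j-r\ge1$, and define
\[
\tilde p(w)=w^d\,\bar p(1/w),\qquad h(w)=w^d\,\bar P_r(1/w),
\]
where $1/w=(1/w_1,\dots,1/w_n)$. Both polynomials are stable, because
$\zeta\mapsto1/\bar\zeta$ preserves $\C_+$. Moreover $|\tilde p|=|p|$
on $\T^n$. The total degree of $\tilde p$ is $m$, its top homogeneous
part is $h$, and $h(\one)=1$. Lemma \ref{plane} gives
\begin{equation}\label{slice}
\tilde p(x+s\one+uy)=\det(sI+A+uN).
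\end{equation}
Taking $s=0$ and $u=i$, we find $|p(z)|=|\det W|$ for $W=A+iN$. We
claim that
\begin{equation}\label{HS}
\|W\|_2^2\le m+2\Re(c\cdot z)+2Q.
\end{equation}
Granting this, the arithmetic-geometric mean inequality for the
eigenvalues of $W^*W$ yields
\[
|p(z)|\le\Big(1+\frac{2\Re(c\cdot z)+2Q}{m}\Big)^{m/2}
\le\exp(\Re(c\cdot z)+Q),
\]
which is the theorem.

To prove \eqref{HS} we begin with $h$. The nonzero coefficients of a
homogeneous stable polynomial all have the same argument
\cite[Theorem 6.1]{COSW}. Thus $h(w)=\sum_\alpha h_\alpha w^\alpha$ with
$h_\alpha\ge0$ and $\sum_\alpha h_\alpha=1$. (For $r=0$, $h$ is just a
monomial.) As $\epsilon\to0$,
\[
\log h(\one+\epsilon w)=\epsilon\,\ell(w)-\frac{\epsilon^2}2\kappa(w)
+O(\epsilon^3),
\]
where $\ell(w)=\sum_\alpha h_\alpha\,\alpha\cdot w$ and
\[
\kappa(w)=\ell(w)^2-\sum_\alpha h_\alpha(\alpha\cdot w)^2
+\sum_\alpha h_\alpha\sum_j\alpha_jw_j^2 .
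\]
Both forms have real coefficients. For real $w$, Cauchy--Schwarz gives
$\ell(w)^2\le\sum_\alpha h_\alpha(\alpha\cdot w)^2$. Therefore
\begin{equation}\label{kappa}
\kappa(x)+\kappa(y)\le\sum_\alpha h_\alpha\sum_j\alpha_j(x_j^2+y_j^2)=m.
\end{equation}

Next we expand $\tilde p$ at infinity. With $\zeta=\one+\epsilon w$ we
have $1/\zeta=\one-\epsilon w+O(\epsilon^2)$, so
\begin{align*}
\epsilon^m\tilde p(\epsilon^{-1}\one+w)
&=h(\zeta)\Big(1+\epsilon\frac{\bar P_{r+1}}{\bar P_r}(1/\zeta)
+\epsilon^2\frac{\bar P_{r+2}}{\bar P_r}(1/\zeta)+O(\epsilon^3)\Big)\\
&=h(\zeta)\big(1+\epsilon\bar\xi+\epsilon^2(\bar\eta-\bar c\cdot w)
+O(\epsilon^3)\big).
\end{align*}
For $w=x+uy$ the left side is $\det(I+\epsilon(A+uN))$ by
\eqref{slice}. Take logarithms and compare the coefficients of
$\epsilon$ and $\epsilon^2$:
\begin{align*}
\tr(A+uN)&=\ell(x+uy)+\bar\xi,\\
\tr(A+uN)^2&=\kappa(x+uy)+2\bar c\cdot(x+uy)+\bar\xi^2-2\bar\eta .
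\end{align*}
These are identities in $u$, and they show that
\[
\tr\Im A=-\Im\xi,\qquad\tr N^2=\kappa(y),\qquad
\Im\tr(AN)=-(\Im c)\cdot y,
\]
\[
\Re\tr A^2=\kappa(x)+2(\Re c)\cdot x+\Re(\xi^2)-2\Re\eta .
\]
As in \cite[Lemma 5.3]{K}, the positivity of $\Im A$ gives
$\tr[(\Im A)^2]\le(\tr\Im A)^2=(\Im\xi)^2$. Hence
\begin{align*}
\|W\|_2^2&=\tr[(\Re A)^2]+\tr[(\Im A+N)^2]\\
&=\Re\tr A^2+2\tr[(\Im A)^2]+2\Im\tr(AN)+\tr N^2\\
&\le\kappa(x)+\kappa(y)+2\Re(c\cdot z)+|\xi|^2-2\Re\eta .
\end{align*}
Now \eqref{HS} follows from \eqref{kappa}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
When $p(0)=1$ we have $c(\rho)=\nabla p(0)$ and
\[
2Q(\rho)=|\nabla p(0)\cdot\rho|^2-\Re\sum_{j,k}p_{jk}(0)\rho_j\rho_k
=\sum_{j,k}M_{jk}\rho_j\rho_k .
\]
By continuity, \eqref{vanishineq} then holds for all
$\rho\in[0,\infty)^n$. The choice $\rho_j=|z_j|$ gives
\eqref{mainineq} and \eqref{euclid}, and $\rho=\|z\|_\infty\one$ gives
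\eqref{Kineq}. That $M_{jk}\ge0$ follows from \eqref{gammadef} and
Lemma \ref{jets} below.
\end{proof}

For real polynomials the same argument gives a better bound in the
presence of zeros near the origin, and we will need this in Section
\ref{sec:optimal}. Define
\[
\psi(\lambda)=\lambda^2-\max(|\lambda|-3,0)^2=
\begin{cases}\lambda^2&\text{if }|\lambda|\le3,\\
6|\lambda|-9&\text{if }|\lambda|\ge3.\end{cases}
\]

\begin{lemma}\label{zeros}
Let $F\in\R[z_1,\dots,z_n]$ be stable with $F(0)=1$, and factor
$F(s\one)=\prod_l(1+\lambda_ls)$, where $\lambda_l\in\R$. For $z\in\T^n$,
\[
\log|F(z)|\le\Re(\nabla F(0)\cdot z)+\frac12\sum_l\psi(\lambda_l).
\]
\end{lemma}

\begin{proof}
Run the proof of Theorem \ref{vanish} for $F$. Here $A$ is Hermitian and
$2Q=\sum_l\lambda_l^2$. List the $\lambda_l$, padded with zeros, as
$|\lambda_1|\ge\dots\ge|\lambda_m|$. A second use of Lemma \ref{plane}
gives Hermitian $A',N'$ with $\|N'\|\le1$ and
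\[
\tilde F(s\one+ux)=\det(sI+A'+uN').
\]
Setting $u=0$ shows that $A'$ has eigenvalues $\lambda_l$. Setting $u=1$
shows that $A'+N'$ and $A$ have the same eigenvalues, hence the same
singular values. Adding a contraction moves each singular value by at
most $1$. So the singular values $s_1\ge\dots\ge s_m$ of $W=A+iN$
satisfy $s_l\ge|\lambda_l|-2$. Since
$2\log s\le2(s-1)=s^2-1-(s-1)^2$,
\[
2\log|F(z)|=2\sum_l\log s_l\le\|W\|_2^2-m-\sum_l\max(|\lambda_l|-3,0)^2 .
\]
Inserting \eqref{HS} completes the proof.
\end{proof}

\section{Representations with rank one imaginary part}\label{sec:models}

On a space $\C^{r_1}\oplus\C^{r_2}$, where either summand may be zero,
let $\Delta(z_1,z_2)=z_1I\oplus z_2I$. The blocks of a matrix $X$ and of
a vector $v$ on this space are denoted $X_{11},X_{12},X_{21},X_{22}$ and
$v_1,v_2$. We recall Kummert's minimal realization theorem in the
scalar case.

\begin{theorem}[Kummert \cite{Ku}; see Theorems 1.1 and 1.4 of \cite{K2}]
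\label{kummert}
Let $f,g\in\C[\zeta_1,\zeta_2]$ have degree at most $d_j$ in $\zeta_j$.
Suppose $g$ has no zeros in $\D^2$ and $|f|=|g|$ on $\T^2$. Then there
are $r_j\le d_j$ and a unitary
$\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ on
$\C\oplus(\C^{r_1}\oplus\C^{r_2})$ with
\[
f(\zeta)/g(\zeta)=A+B\Delta(\zeta)(I-D\Delta(\zeta))^{-1}C .
\]
\end{theorem}

The next lemma transfers this to the half plane by the usual Cayley
transform computation; compare \cite[Section 4]{K}.

\begin{lemma}\label{rankone}
If $g\in\C[z_1,z_2]$ is stable and $g(0)=1$, then there are a Hermitian
matrix $S$ and a vector $v$ such that
$g(z)=\det\big(I+\Delta(z)(S-ivv^*)\big)$.
\end{lemma}

\begin{proof}
Let $g_0$ be the greatest common divisor of $g$ and $\bar g$, normalized
by $g_0(0)=1$, and write $g=g_0g_1$. Then $g_0$ is real and $g_1$ is
coprime to $\bar g_1$. It is enough to represent $g_0$ with $v=0$, to
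represent $g_1$, and to take the direct sum.

Apply Theorem \ref{detrep} to $g_0$. The matrix $A$ is invertible since
$g_0(0)=1$. Let $V$ be the block column with entries
$B_1^{1/2},B_2^{1/2}$. Then
$g_0(z)=\det(I+A^{-1}V^*\Delta(z)V)=\det(I+\Delta(z)S)$ with
$S=VA^{-1}V^*$. We have $\Im S\le0$ and $\tr S\in\R$, so $S=S^*$.

Let $g_1$ have bidegree $(d_1,d_2)$, and put
$\zeta_j=(z_j-i)/(z_j+i)$. After division by $\prod_j(z_j+i)^{d_j}$,
the polynomials $\bar g_1$ and $g_1$ become polynomials in $\zeta$ to
which Theorem \ref{kummert} applies. It gives
\[
\frac{\bar g_1(z)}{g_1(z)}=
\det\begin{pmatrix}A&-B\Delta(\zeta)\\C&I-D\Delta(\zeta)\end{pmatrix}
\Big/\det(I-D\Delta(\zeta)).
\]
Multiplied by $\prod_j(z_j+i)^{r_j}$, both determinants become
polynomials in $z$. The denominator becomes
$\det\big((I-D)\Delta(z)+i(I+D)\big)$. By coprimality $g_1$ divides this
nonzero polynomial, and since $r_j\le d_j$ the quotient is constant. As
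$g_1(0)=1$, the matrix $I+D$ is invertible and
\[
g_1(z)=\det(I+\Delta(z)T),\qquad T=-i(I+D)^{-1}(I-D).
\]
Finally $I-DD^*=CC^*$, so
$\Im T=-(I+D)^{-1}(I-DD^*)(I+D^*)^{-1}=-vv^*$ with $v=(I+D)^{-1}C$.
\end{proof}

From now on $p\in\C[z_1,\dots,z_n]$ is stable and $p(0)=1$. Define
\[
F_t=\tfrac12\big((1-it)p+(1+it)\bar p\big),
\]
so that $F_t(0)=1$, $F_i=p$ and $F_{-i}=\bar p$. For real $t$ the
polynomial $F_t$ is real, and it is stable. Indeed, $|\bar p|\le|p|$ on
$\C_+^n$ (see \cite[Lemma 7.1]{K}). A zero of $F_t$ there would make
$\bar p/p$ constant by the maximum principle. The constant would be
$1$, so $F_t=p$, which has no such zero.

Let $u,u'\in[0,\infty)^n$. By Hurwitz's theorem $p(su+s'u')$ is a stable
polynomial in $(s,s')$. We call any pair $(S,v)$ representing it as in
Lemma \ref{rankone} a \emph{model for} $(u,u')$. In a model,
\begin{equation}\label{model}
F_t(su+s'u')=\det\big(I+\Delta(s,s')T(t)\big),\qquad T(t):=S-tvv^*,
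\end{equation}
because both sides are affine in $t$ and they agree at $t=\pm i$.
Exchanging the two blocks gives a model for $(u',u)$. Below,
$e_1,\dots,e_n$ are the coordinate vectors.

\begin{lemma}\label{jets}
In every model for $(e_j,u')$,
\[
|v_1|^2=b_j,\qquad\tr S_{11}=\Re a_j,\qquad
\|T_{11}(t_{jj})\|_2^2=\gamma_{jj}.
\]
In every model for $(e_j,e_k)$ with $j\ne k$, we have
$\|T_{21}(t_{jk})\|_2^2=\gamma_{jk}$. In particular $b_j\ge0$ and
$\gamma_{jk}\ge0$. For all $j,k$ and $t\in\C$,
\begin{equation}\label{hessian}
-\partial_j\partial_k\log F_t(0)=\gamma_{jk}+b_jb_k(t-t_{jk})^2 .
\end{equation}
\end{lemma}

\begin{proof}
We expand the logarithm of \eqref{model} at the origin. The linear term
at $t=i$ gives $a_j=\tr S_{11}-i|v_1|^2$. Let $\varphi(t)$ be the left
side of \eqref{hessian}. The quadratic terms give
$\varphi(t)=\tr[T_{11}(t)^2]$ if $j=k$, and
$\varphi(t)=\tr[T_{12}(t)T_{21}(t)]$ in a model for $(e_j,e_k)$ if
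$j\ne k$. For real $t$ these traces are $\|T_{11}(t)\|_2^2$ and
$\|T_{21}(t)\|_2^2$. Thus $\varphi$ is a polynomial of degree at most
two, non-negative on $\R$, in which $t^2$ has coefficient $b_jb_k$. So
$\varphi(t)=\gamma+b_jb_k(t-t_0)^2$ with $\gamma\ge0$ and $t_0\in\R$,
where we take $t_0=0$ if $b_jb_k=0$. Since $\varphi(i)=q_{jk}$,
comparison with \eqref{gammadef} shows $t_0=t_{jk}$ and
$\gamma=\gamma_{jk}$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

Here we construct the polynomials in \eqref{lower}. Let $R$ be the
symmetric $n\times n$ matrix with entries
$R_{jk}=\sqrt{b_jb_k}\,(t_{jk}-i)$, and let
\[
E(z)=\det(I+\diag(z)R).
\]
We have $\Im R\le0$. For $z\in\C_+^n$ the matrix $\diag(z)^{-1}+R$
therefore has negative definite imaginary part, and so $E$ is stable.

By \eqref{hessian} at $t=i$, we have $q_{jk}=\gamma_{jk}+R_{jk}^2$. The
numbers $\delta_j=a_j-R_{jj}=\Re a_j-t_{jj}b_j$ are real. If
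$\gamma_{jj}=0$, then Lemma \ref{jets} gives $S_{11}=t_{jj}v_1v_1^*$, and
taking traces shows $\delta_j=0$. Hence
$\gamma_{jj}-\delta_j^2/K\ge0$ for all large integers $K$. For such $K$
put
\[
g_K(z)=E(z)\prod_j\Big(1+\frac{\delta_jz_j}K\Big)^K
\Big(1-\frac{(\gamma_{jj}-\delta_j^2/K)z_j^2}{2K}\Big)^K
\prod_{j<k}\Big(1-\frac{\gamma_{jk}z_jz_k}K\Big)^K .
\]
The one variable factors are those used in \cite[Section 2]{K}. Every
factor is stable, since a product of two points of $\C_+$ never lies in
$[0,\infty)$. Near the origin,
\[
\log g_K(z)=\sum_j(R_{jj}+\delta_j)z_j
-\frac12\sum_{j,k}(R_{jk}^2+\gamma_{jk})z_jz_k+O(|z|^3)
=\log p(z)+O(|z|^3).
\]
So $g_K$ agrees with $p$ through second order. For $\rho\in[0,\infty)^n$,
\[
\lim_{K\to\infty}|g_K(i\rho)|
=|E(i\rho)|\exp\Big(\frac12\sum_{j,k}\gamma_{jk}\rho_j\rho_k\Big).
\]
Finally $E(i\rho)=\prod_l(1+i\alpha_l)$, where the $\alpha_l$ are the
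eigenvalues of $\diag(\rho)^{1/2}R\diag(\rho)^{1/2}$. They satisfy
$\Im\alpha_l\le0$, so $|E(i\rho)|\ge1$. This proves \eqref{lower}.

The functions $e^{-z_1^2/2}$ and $e^{z_1-z_1^2/2}$ are limits of stable
polynomials of the kind above. Their growth on the imaginary axis shows
that neither quadratic coefficient in \eqref{euclid} can be lowered,
and small $z$ shows the same for the linear one. Equality in
\eqref{mainineq} also occurs away from the imaginary axes. Given $z$
with nonzero coordinates, the real stable polynomial
$\prod_j(1-2w_j\Re z_j/|z_j|^2)$ makes both sides equal to $1$ at $w=z$.

\section{The optimal quadratic term}\label{sec:optimal}

It remains to prove \eqref{optineq}. We will apply Lemma \ref{zeros} to
$F_t$ for two well chosen real values of $t$, so our task is to bound
$\sum_l\psi(\lambda_l)$, where $F_t(s\one)=\prod_l(1+\lambda_ls)$. The
$\lambda_l$ can be read from a model for $(e_j,\one-e_j)$, and
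$\gamma_{jk}$ can be read from a model for $(e_j,e_k)$. These models
are linked through the first derivatives of $F_t$ along their common
line $\C e_j$.

Fix $t\in\R$ and a model for $(e_j,u')$, and write $T=T(t)$. Let
$(\phi_\alpha)$ be an orthonormal basis of eigenvectors of $T_{11}$, with
eigenvalues $\mu_\alpha$. Define a finitely supported measure on $\R$ by
\[
\nu_{j,u'}=\sum_\alpha|T_{21}\phi_\alpha|^2\,\delta_{\mu_\alpha}.
\]
Taking a Schur complement in \eqref{model} gives, for small $s$,
\[
F_t(se_j+s'u')=\det(I+sT_{11})
\det\big(I+s'[T_{22}-sT_{21}(I+sT_{11})^{-1}T_{12}]\big).
\]
The logarithmic derivative at $s'=0$ yields
\[
u'\cdot\nabla\log F_t(se_j)-u'\cdot\nabla\log F_t(0)
=-s\int\frac{d\nu_{j,u'}(\mu)}{1+s\mu}.
\]
The left side is linear in $u'$ and does not involve the model. A
finitely supported measure is determined by its moments. So
$\nu_{j,u'}$ is independent of the model, and with
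$\nu_{jk}:=\nu_{j,e_k}$ we have
\begin{equation}\label{additive}
\nu_{j,\one-e_j}=\sum_{k\ne j}\nu_{jk}.
\end{equation}

We integrate these measures against
\[
\chi(\mu)=\min(1,9/\mu^2),\qquad \chi(0)=1,\qquad\int_\R\chi(\mu)\,d\mu=12.
\]
This function is chosen so that
\begin{equation}\label{majorant}
\psi(\lambda)\le\mu^2+\chi(\mu)(\lambda^2-\mu^2)\qquad(\lambda,\mu\in\R).
\end{equation}
If $|\mu|\le3$ or $|\lambda|\le3$, the right side is at least
$\lambda^2$. Otherwise it is
$\mu^2+9\lambda^2/\mu^2-9\ge6|\lambda|-9$. This proves \eqref{majorant}.

\begin{lemma}\label{rows}
For every real $t$,
\[
\sum_l\psi(\lambda_l)\le6n\Big(\sum_l\lambda_l^2\Big)^{1/2}
+\sum_j\gamma_{jj}+\sum_{j\ne k}\int\chi\,d\nu_{jk}.
\]
\end{lemma}

\begin{proof}
For each $j$ take a model for $(e_j,\one-e_j)$. Call its matrix
$T^{(j)}=T(t)$, and let $\Pi_j$ be the projection onto its first block.
By \eqref{model}, $F_t(s\one)=\det(I+sT^{(j)})$, so
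$\|T^{(j)}\|\le(\sum_l\lambda_l^2)^{1/2}$. Also by \eqref{model},
\[
\sum_l\frac{\lambda_l}{1+s\lambda_l}=\sum_j\partial_j\log F_t(s\one)
=\sum_j\tr\big[\Pi_jT^{(j)}(I+sT^{(j)})^{-1}\big].
\]
Expanding in $s$, we get $\sum_lf(\lambda_l)=\sum_j\tr[\Pi_jf(T^{(j)})]$
for every polynomial $f$ with $f(0)=0$. By interpolation at $0$ and the
$\lambda_l$, the same holds for $f=\psi$.

Now fix $j$ and write $T=T^{(j)}$. Order the eigenvalues of $T_{11}$ so
that $|\mu_1|$ is largest. We have
$\tr[\Pi_j\psi(T)]=\sum_\alpha\langle\psi(T)\phi_\alpha,\phi_\alpha\rangle$.
The term $\alpha=1$ is at most $6\|T\|$, because
$\psi(\lambda)\le6|\lambda|$. For the other terms we use
\eqref{majorant} together with
$\langle T^2\phi_\alpha,\phi_\alpha\rangle=\mu_\alpha^2+|T_{21}\phi_\alpha|^2$
to get
\[
\langle\psi(T)\phi_\alpha,\phi_\alpha\rangle
\le\mu_\alpha^2+\chi(\mu_\alpha)|T_{21}\phi_\alpha|^2 .
\]
By the Eckart--Young theorem, $\sum_{\alpha\ge2}\mu_\alpha^2$ is the
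squared Hilbert--Schmidt distance from $T_{11}$ to the matrices of rank
at most one. Since $T_{11}=T_{11}(t_{jj})+(t_{jj}-t)v_1v_1^*$, Lemma
\ref{jets} shows that it is at most $\gamma_{jj}$. Thus
\[
\tr[\Pi_j\psi(T)]\le6\|T\|+\gamma_{jj}+\int\chi\,d\nu_{j,\one-e_j}.
\]
Apply \eqref{additive} and sum over $j$.
\end{proof}

The off-diagonal terms will be controlled by the quantities
\[
\sigma_j(t)=\langle\chi(T_{11}(t))v_1,v_1\rangle\ge0,
\]
computed in a model for $(e_j,u')$. They are continuous in $t\in\R$. They
are also small on average, by the spectral averaging principle for rank
one perturbations (compare \cite{SW}), which is elementary for matrices.

\begin{lemma}\label{average}
The function $\sigma_j$ depends neither on $u'$ nor on the model, and
$\int_\R\sigma_j(t)\,dt\le12$.
\end{lemma}

\begin{proof}
Let $\Phi(\mu)=\int_0^\mu\chi$. The nonzero eigenvalues of $T_{11}(t)$ are
determined by $F_t(se_j)=\det(I+sT_{11}(t))$. So $\tr\Phi(T_{11}(t))$ is
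determined by $p$, and hence so is
\[
\frac d{dt}\tr\Phi(T_{11}(t))=-\tr[\chi(T_{11}(t))v_1v_1^*]=-\sigma_j(t).
\]
For $t<t'$ the difference $T_{11}(t)-T_{11}(t')$ is positive semidefinite
of rank at most one, so the ordered eigenvalues of the two matrices
interlace. The intervals $[\mu_\alpha(t'),\mu_\alpha(t)]$ then have
disjoint interiors, and
\[
\int_t^{t'}\sigma_j=\sum_\alpha\int_{\mu_\alpha(t')}^{\mu_\alpha(t)}\chi
\le12 .\qedhere
\]
\end{proof}

\begin{lemma}\label{pairs}
Let $j\ne k$ and $t\in\R$. With $\theta=|t-t_{jk}|$ and
$\sigma_j=\sigma_j(t)$,
\[
\int\chi\,d\nu_{jk}+\int\chi\,d\nu_{kj}\le2\gamma_{jk}
+8\theta\sqrt{\gamma_{jk}\sigma_j\sigma_k}
+4\theta^2(\sigma_jb_k+\sigma_kb_j).
\]
\end{lemma}

\begin{proof}
All of these quantities can be computed in a single model for
$(e_j,e_k)$. There $T_{21}(t)=X+Y$, where $X=T_{21}(t_{jk})$ and
$Y=(t_{jk}-t)v_2v_1^*$. Write these matrices in orthonormal eigenbases
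of $T_{11}(t)$ and $T_{22}(t)$, and let $\chi_\alpha$ and $\chi'_\beta$ be
the values of $\chi$ at the respective eigenvalues. The left side of
the inequality equals
\[
\sum_{\alpha,\beta}(\chi_\alpha+\chi'_\beta)
|X_{\beta\alpha}+Y_{\beta\alpha}|^2 .
\]
For $f,f'\in[0,1]$ and $x,y\in\C$ we have
\begin{equation}\label{scalar}
(f+f')|x+y|^2\le2|x|^2+8\sqrt{ff'}\,|x||y|+4(f+f')|y|^2 .
\end{equation}
If $f+f'\le3/2$, this follows from $|x+y|^2\le\frac43|x|^2+4|y|^2$. If
$f+f'>3/2$, then $\sqrt{ff'}>1/2$, and it follows by expanding the
square. Now apply \eqref{scalar} to each entry and sum. By Lemma
\ref{jets} and the definition of $\sigma_j$,
\[
\sum|X_{\beta\alpha}|^2=\gamma_{jk},\qquad
\sum\chi_\alpha\chi'_\beta|Y_{\beta\alpha}|^2=\theta^2\sigma_j\sigma_k,
\]
\[
\sum(\chi_\alpha+\chi'_\beta)|Y_{\beta\alpha}|^2
=\theta^2(\sigma_jb_k+\sigma_kb_j).
\]
Cauchy--Schwarz on the middle term of \eqref{scalar} finishes the proof.
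\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
We proved \eqref{lower} in Section \ref{sec:sharp}. For \eqref{optineq}
we first reduce to $z\in\T^n$. By continuity we may assume that all
$\rho_j=|z_j|$ are positive. Passing from $p$ to
$p(\rho_1w_1,\dots,\rho_nw_n)$ multiplies $a_j$ and $b_j$ by $\rho_j$,
multiplies $\gamma_{jk}$ by $\rho_j\rho_k$, and does not change
$t_{jk}$. The new value of $L$ is thus at most $L\|\rho\|_\infty$. So it
suffices to show that
\begin{equation}\label{goal}
\log|p(z)|\le\frac G2+\sum_j|a_j|+250\,n(\sqrt G+\tau b)
\qquad(z\in\T^n),
\end{equation}
where $G=\sum_{j,k}\gamma_{jk}$ and $b=\sum_jb_j$.

By \eqref{gammadef}, $\sum_{j,k}M_{jk}\le G+\tau^2b^2$. If $\tau b\le1$,
then \eqref{goal} follows from \eqref{mainineq}. Assume from now on that
$\tau b>1$.

By Lemma \ref{average}, each of the intervals $[\tau,2\tau]$ and
$[-2\tau,-\tau]$ contains a point $t$ at which
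\[
\sigma:=\sum_j\sigma_j(t)\le12n/\tau .
\]
Call these points $t_+$ and $t_-$, and let $t$ be either of them. Then
$|t-t_{jk}|\le3\tau$ for all $j,k$, and \eqref{hessian} gives
\[
\sum_l\lambda_l^2=-\sum_{j,k}\partial_j\partial_k\log F_t(0)
\le G+9\tau^2b^2 .
\]
By Cauchy--Schwarz,
$\sum_{j<k}\sqrt{\gamma_{jk}\sigma_j\sigma_k}\le\frac12\sigma\sqrt G$.
Lemmas \ref{rows} and \ref{pairs} now combine to give
\begin{align*}
\sum_l\psi(\lambda_l)
&\le6n(\sqrt G+3\tau b)+G+12\tau\sigma\sqrt G+36\tau^2\sigma b\\
&\le G+150\,n\sqrt G+450\,n\tau b .
\end{align*}
Since $\partial_jF_t(0)=\Re a_j-tb_j$, Lemma \ref{zeros} shows that on
$\T^n$
\begin{equation}\label{Ft}
\log|F_{t_\pm}(z)|\le\frac G2+\sum_j|a_j|+75\,n\sqrt G+227\,n\tau b .
\end{equation}
Finally, $F_t$ is affine in $t$, so
\[
p=F_i=\frac{(i-t_-)F_{t_+}+(t_+-i)F_{t_-}}{t_+-t_-}.
\]
As $t_+\ge1$ and $t_-\le-1$, this gives
$|p|\le\sqrt2\max(|F_{t_+}|,|F_{t_-}|)$. Because $\log\sqrt2<\tau b$,
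the bound \eqref{goal} follows from \eqref{Ft}.
\end{proof}

\end{document}
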